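\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{question}{Question}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\cO}{\mathcal{O}}

\title{Short proofs for acyclic colourings of graphs with obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A proper colouring of a graph is \emph{acyclic} when no cycle uses only two colours. The main theorem of Chuet, Cohen and Pirot on acyclic colourings with obstructions provides exponentially many colourings in which prescribed pairs are not monochromatic and prescribed cycles are not bicoloured. We prove it, with the same constants and without induction, by one extremal choice of a set of vertices.

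We also give short self-contained proofs of their four principal bounds for $F$-free graphs of maximum degree $d$, and two of these bounds improve. If $F$ is a tree on $t$ vertices, a greedy algorithm uses at most $2t\sqrt d+t^2$ colours, instead of $\cO(t^{8/3}d^{2/3})$; the exponent $1/2$ is optimal. If $F=C_{2t}$ with $3\le t\le\sqrt d$, then $\lceil 2d+9(td)^{2/3}\rceil$ colours suffice.
\end{abstract}

\maketitle

\section{Introduction}

A proper vertex-colouring of a graph $G$ is \emph{acyclic} if no cycle of $G$ lies within two colour classes. The least number of colours in such a colouring is the \emph{acyclic chromatic number} $\chi_a(G)$, a parameter that goes back to Gr\"unbaum~\cite{Gru73}.

Alon, McDiarmid and Reed~\cite{AMR91} used the Lov\'asz Local Lemma to show that $\chi_a(G)=\cO(d^{4/3})$ when $G$ has maximum degree $d$, and that $\cO(\sqrt t\,d)$ colours are enough in the absence of a subgraph $K_{2,t}$. Gon\c{c}alves, Montassier and Pinlou~\cite{GMP20} obtained better constants by entropy compression. Rosenfeld~\cite{Ros20} then introduced an inductive count of colourings that can often replace both methods, and Wanless and Wood~\cite{WaWo22} turned it into a general framework.

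Chuet, Cohen and Pirot~\cite{CCP} applied this count to the study of $a(d,F)$, the largest value of $\chi_a(G)$ among graphs $G$ of maximum degree at most $d$ with no subgraph isomorphic to $F$. Their main theorem~\cite[Theorem~2]{CCP}, which is Theorem~\ref{thm:main} below, converts bounds on the number of cycles through a vertex into colourings. Its four principal consequences concern trees, bipartite graphs that are one vertex away from a forest, the graphs $K_{3,t}$, and even cycles.

We give a simpler proof of that theorem, and then derive all four bounds without using any lemma from~\cite{CCP}. There are three simplifications.

\begin{enumerate}[label=(\roman*)]
\item The simplest proof of Theorem~\ref{thm:main} that we know is the one in~\cite{WaWo22,CCP}. It strengthens the statement to an inequality for every subgraph and every vertex of that subgraph. This inequality is proved by strong induction, with $2\ell-3$ chained uses of the induction hypothesis for each cycle of length $2\ell$. We keep Rosenfeld's uncolouring step, but perform it on one extremal set only. The strengthening, the induction and the chaining all disappear.
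\item For trees, the proof in~\cite{CCP} combines Theorem~\ref{thm:main} with a codegree threshold, an enumeration of cycles of all lengths, and a product of two colourings. We replace all of this with one greedy colouring. As a result, the exponent of $d$ drops from $2/3$ to the optimal value $1/2$.
\item For even cycles, the proof in~\cite{CCP} imports density estimates of Erd\H{o}s--Gallai and of Pikhurko~\cite{Pik12}, and counts $4$-cycles and longer cycles by different arguments. We use one elementary count for all lengths.
\end{enumerate}

\subsection{Notations and terminology}
Graphs are finite and simple, and $d$ is always a positive integer. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$, induced or not. It is \emph{$t$-degenerate} if its vertices can be ordered so that each has at most $t$ earlier neighbours. We write $N(v)$ for the neighbourhood of $v$. For sets $X,Y\subseteq V(G)$, which may overlap, $e(X,Y)$ is the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. When $X$ and $Y$ are disjoint, $G[X,Y]$ is the bipartite graph on $X\cup Y$ formed by the edges between them.

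\subsection{Organisation of the document}
The complete proof of the main theorem is in Section~\ref{sec:framework}. Sections~\ref{sec:general}, \ref{sec:forests} and~\ref{sec:cycle} establish the bounds of Table~\ref{tab:bounds}, and Section~\ref{sec:conclusion} contains two remarks and a question. We do not revisit the lower bounds of~\cite{CCP}, nor the specific constants obtained there for $C_4$-free graphs and for graphs of girth $7$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccl}
\toprule
$F$ & Bound in~\cite{CCP} & Bound proved here & Reference\\
\midrule
bipartite, some $F-w$ a forest & $\cO(\sqrt t\,d)$ & $\lceil(2\sqrt t+3)d\rceil$ & Cor.~\ref{cor:apex}\\
$K_{3,t}$ & $\cO(t^{1/4}d^{5/4})$ & $\lceil 2t^{1/4}d^{5/4}+3d\rceil$ & Cor.~\ref{cor:K3t}\\
tree & $\cO(t^{8/3}d^{2/3})$ & $2t\sqrt d+t^2$ & Cor.~\ref{cor:tree}\\
$C_{2t}$, $t\ge3$ & $2d+\cO(td^{2/3})$ & $\lceil 2d+9(td)^{2/3}\rceil$ & Th.~\ref{thm:cycle}\\
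\bottomrule
\end{tabular}
\medskip
\caption{Upper bounds on $a(d,F)$. In the first and third rows, $t=|V(F)|$. The last row assumes $d\ge 8t^3$ in~\cite{CCP}, and $d\ge t^2$ here.}
\label{tab:bounds}
\end{table}

\section{The general framework}\label{sec:framework}

We use the vocabulary of~\cite{CCP}. A \emph{$k$-colouring} of $G$ is any map from $V(G)$ to $\{1,\dots,k\}$, proper or not. A \emph{constraint} is a pair of distinct vertices. For a set $\Gamma$ of constraints, $\Delta(\Gamma)$ is the largest number of them that share a vertex, and a colouring is \emph{$\Gamma$-proper} if none of them is monochromatic.

An even cycle is \emph{bicoloured} if any two vertices at distance two along it have the same colour. For a set $\Pi$ of cycles, $\Delta_{2\ell}(\Pi)$ is the largest number of its members of length $2\ell$ that share a vertex, and a colouring is \emph{$\Pi$-acyclic} if no member of $\Pi$ is bicoloured.

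\begin{thm}[Chuet, Cohen, Pirot]\label{thm:main}
Consider a set $\Gamma$ of constraints and a set $\Pi$ of cycles in a graph $G$. For a real number $\tau\ge1$, put
\[
K\coloneqq\Delta(\Gamma)+\tau+\sum_{\ell\ge2}\frac{\Delta_{2\ell}(\Pi)}{\tau^{2\ell-3}}.
\]
The number of $\ceil K$-colourings of $G$ that are both $\Gamma$-proper and $\Pi$-acyclic is at least $\tau^{|V(G)|}$.
\end{thm}

\begin{proof}
Call a $\ceil K$-colouring of a set $S\subseteq V(G)$ \emph{good} if $S$ contains no monochromatic pair of $\Gamma$ and no bicoloured cycle of $\Pi$. Let $g(S)$ be the number of good colourings of $S$, so that $g(\emptyset)=1$. Among the sets that maximise $g(S)/\tau^{|S|}$, let $S$ be a largest one. Then
\begin{equation}\label{eq:max}
g(T)\le\tau^{|T|-|S|}\,g(S)\quad\text{for all }T\subseteq V(G),\text{ with strict inequality if }|T|>|S|.
\end{equation}
Taking $T=\emptyset$ gives $g(S)\ge\tau^{|S|}$, so it is enough to show that $S=V(G)$.

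Suppose that $v\notin S$. Each good colouring of $S$ extends to $v$ in at least $K-\Delta(\Gamma)$ ways that violate no constraint. Such an extension is good unless some cycle $C\in\Pi$ through $v$, contained in $S\cup\{v\}$, is bicoloured. Fix such a cycle $C$, of length $2\ell$, and an edge $xy$ of $C-v$. An extension in which $C$ is bicoloured is determined by its restriction to $T\coloneqq(S\setminus V(C))\cup\{x,y\}$. This restriction is good and $|T|=|S|-(2\ell-3)$, so by~\eqref{eq:max} there are at most $g(S)/\tau^{2\ell-3}$ such extensions. Summing over $C$, we obtain
\[
g(S\cup\{v\})\ \ge\ \Bigl(K-\Delta(\Gamma)-\sum_{\ell\ge2}\frac{\Delta_{2\ell}(\Pi)}{\tau^{2\ell-3}}\Bigr)g(S)\ =\ \tau\,g(S),
\]
which contradicts the strict inequality in~\eqref{eq:max}.
\end{proof}

\section{A general upper bound}\label{sec:general}

The first applications only require a bound on the number of paths of length three between two vertices. This reduction and the computation below are taken from~\cite[Section~3]{CCP}, where a related argument of Bernshteyn~\cite{Ber16} is acknowledged.

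\begin{prop}\label{prop:paths}
Let $G$ have maximum degree at most $d$, and let $\lambda\ge 5d/3$. If any two distinct vertices are joined by at most $2\lambda$ paths of length three, then $\chi_a(G)\le\lceil 2\sqrt{d\lambda}+3d\rceil$.
\end{prop}

\begin{proof}
Let $\Gamma\coloneqq E(G)$, and let $\Pi$ consist of all cycles. Read from a given vertex in either direction, a $2\ell$-cycle is a path of length $2\ell-3$ followed by a path of length three. Hence $\Delta_{2\ell}(\Pi)\le\lambda d^{2\ell-3}$. Put $\tau\coloneqq\sqrt{d\lambda}$ and $q\coloneqq d/\tau\le\sqrt{3/5}$. Since $\lambda q=\tau$ and $\lambda q^2=d$, Theorem~\ref{thm:main} applies with
\[
K\le d+\tau+\lambda(q+q^3+q^5+\cdots)=d+2\tau+\frac{dq}{1-q^2}\le 2\tau+3d.\qedhere
\]
\end{proof}

We shall need the folklore greedy embedding of forests. Allowing the two host sets to overlap saves a case analysis, both here and in Section~\ref{sec:cycle}. Lu, Ying and Song~\cite{LYS26} use the same form to count $4$-cycles through an edge.

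\begin{lemma}[Folklore]\label{lem:embed}
Let $T$ be a forest on at most $t$ vertices with a bipartition $(P,Q)$, and let $X,Y\subseteq V(G)$. If $e(X,Y)>t(|X|+|Y|)$, then $G$ contains a copy of $T$ with $P$ in $X$ and $Q$ in $Y$.
\end{lemma}

\begin{proof}
For as long as possible, remove from $X$ a vertex with at most $t$ neighbours in $Y$, or remove from $Y$ a vertex with at most $t$ neighbours in $X$. Each step lowers $e(X,Y)$ by at most $t$, so $e(X,Y)$ stays positive. At the end, each vertex of either set has more than $t$ neighbours in the other, and in particular both sets have more than $t$ elements. Order $V(T)$ so that each vertex has at most one earlier neighbour, and embed the vertices one by one. A suitable unused vertex is available at every step.
\end{proof}

\subsection{Corollaries for specific obstructions}
In the next three proofs, $G$ has maximum degree at most $d$ and excludes the obstruction in question. We fix distinct vertices $u,v$ and put $X\coloneqq N(u)\setminus\{v\}$ and $Y\coloneqq N(v)\setminus\{u\}$. Neither set contains $u$ or $v$, and there are exactly $e(X,Y)$ paths of length three from $u$ to $v$.

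\begin{cor}\label{cor:apex}
If $F$ is a bipartite graph on $t\ge2$ vertices and $F-w$ is a forest for some vertex $w$, then $a(d,F)\le\lceil(2\sqrt t+3)d\rceil$.
\end{cor}

\begin{proof}
Take a bipartition $(P,Q)$ of $F$ with $w\in Q$. A copy of $F-w$ with $P$ in $X$ and $Q\setminus\{w\}$ in $Y$ would extend, using $u$, to a copy of $F$. So $e(X,Y)\le2td$ by Lemma~\ref{lem:embed}, and Proposition~\ref{prop:paths} applies with $\lambda=td$.
\end{proof}

\begin{cor}\label{cor:K3t}
For $t\ge3$, we have $a(d,K_{3,t})\le\lceil2t^{1/4}d^{5/4}+3d\rceil$.
\end{cor}

\begin{proof}
We use the double count of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST54}. Two vertices of $Y$ have at most $t-1$ common neighbours in $X$, because these are also neighbours of $u$. With $d_x\coloneqq|N(x)\cap Y|$, the Cauchy--Schwarz inequality gives
\[
\frac{e(X,Y)^2}{d}\le\sum_{x\in X}d_x^2=\sum_{x\in X}d_x(d_x-1)+\sum_{x\in X}d_x\le(t-1)d^2+d^2.
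\]
So Proposition~\ref{prop:paths} applies with $\lambda=\sqrt t\,d^{3/2}$.
\end{proof}

In~\cite{CCP}, these two bounds are deduced from a result on hammocks. The \emph{hammock} $\langle F\rangle$ of a connected bipartite graph $F$ is obtained by adding, for each of its two parts, a new vertex adjacent to all of that part. For completeness we recover this result too, by a condensed form of the original argument.

\begin{cor}
If $F$ is connected and bipartite, $|V(F)|\ge4$ and $d\ge3$, then
\[
a(d,\langle F\rangle)\le\bigl\lceil2\sqrt{d\cdot\operatorname{ex}(2d,F)}+3d\bigr\rceil,
\]
where $\operatorname{ex}(n,F)$ is the largest number of edges in an $F$-free graph on $n$ vertices.
\end{cor}

\begin{proof}
Let $Z\coloneqq X\cap Y$. The graphs $G[X\setminus Z,Y]$, $G[Z,Y\setminus Z]$ and $G[Z]$ are $F$-free, since a copy of $F$ in any of them would have one part in $X$ and the other in $Y$. Add a disjoint copy of the third graph to each of the first two. This gives two $F$-free graphs, each on at most $2d$ vertices, with $e(X,Y)$ edges in total. So we may take $\lambda=\operatorname{ex}(2d,F)$; a disjoint union of triangles and at most one smaller clique shows that $\lambda\ge2d-1\ge5d/3$.
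\end{proof}

\section{Acyclic obstructions}\label{sec:forests}

Excluding a tree bounds the degeneracy, and for degenerate graphs Theorem~\ref{thm:main} is not needed at all. Rule~\ref{rule:a} below is also used in~\cite{CCP}, and is familiar from star colouring~\cite{ACKKR04}. The nearest precedent that we know for the other two rules is Wood's work~\cite{Wood05}, which relates acyclic colourings of subdivisions to partitions into parts of small arboricity.

\begin{thm}\label{thm:degenerate}
Every $t$-degenerate graph $G$ of maximum degree at most $d$ satisfies
\[
\chi_a(G)\le2t\sqrt d+t^2+t+1.
\]
\end{thm}

\begin{proof}
Order $V(G)$ so that each vertex has at most $t$ earlier neighbours. We call these its \emph{parents}, and we call its later neighbours its \emph{children}. We colour the vertices in this order, using $\lfloor2t\sqrt d\rfloor+t^2+t+1$ colours. On reaching $v$, let $W(v,c)$ be the set of children of $v$ that already have a parent of colour $c$. We give $v$ a colour $c$ that obeys the following rules, and we record the set $W(v)\coloneqq W(v,c)$.
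\begin{enumerate}[label=(\alph*)]
\item\label{rule:a} No parent of $v$, and no parent of a parent of $v$, has colour $c$.
\item\label{rule:b} $|W(v,c)|\le\sqrt d$.
\item\label{rule:c} For every parent $u$ of $v$, no vertex of $W(u)$ has colour $c$ so far.
\end{enumerate}
Rule~\ref{rule:a} excludes at most $t+t^2$ colours. Each child of $v$ lies in $W(v,c)$ for at most $t$ colours $c$, so $\sum_c|W(v,c)|\le td$ and rule~\ref{rule:b} excludes at most $t\sqrt d$ colours. Rule~\ref{rule:c} also excludes at most $t\sqrt d$ colours, because the parents of $v$ obeyed rule~\ref{rule:b}. Hence a colour is always available, and the final colouring is proper by~\ref{rule:a}.

Suppose that a cycle $C$ is bicoloured, and direct its edges from child to parent. By~\ref{rule:a}, it has no directed path of length two, so sources and sinks alternate along $C$. Let $v$ be the sink of $C$ that was coloured last, and let $x,y$ be its neighbours on $C$. Each of $x,y$ is a child of $v$ and of another sink, which received the same colour as $v$ at an earlier time. Thus $x,y\in W(v)$. Rule~\ref{rule:c}, applied to the later of $x$ and $y$, gives them different colours. This is a contradiction.
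\end{proof}

\begin{cor}\label{cor:tree}
If $T$ is a tree on $t\ge2$ vertices, then $a(d,T)\le2t\sqrt d+t^2$.
\end{cor}

\begin{proof}
The tree $T$ embeds greedily in any graph of minimum degree at least $t-1$. So $T$-free graphs are $(t-2)$-degenerate, and Theorem~\ref{thm:degenerate} applies.
\end{proof}

This implies both bounds of~\cite[Section~5]{CCP}: $\cO(t^{8/3}d^{2/3})$ for $T$-free graphs, and $\cO(t^{5/2}d^{1/2})$ when $C_4$ is excluded as well.

It also matches the lower bound noted there. For $d\ge2$, subdividing each edge of $K_{d+1}$ once gives a $2$-degenerate graph of maximum degree $d$, whose acyclic chromatic number is at least $\sqrt{(d+1)/2}$ by~\cite{Wood05}. This graph contains no tree in which two vertices of degree at least three are at odd distance. Therefore $a(d,T)=\Theta(\sqrt d)$ for every fixed tree $T$ of that kind, whereas the exponent $2/3$ was suspected in~\cite{CCP} to be tight. For all other trees, $a(d,T)$ is bounded~\cite{CKP19}; see Park and Sano~\cite{PaSa26} for a bound quadratic in $t$.

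\section{Cycle obstructions}\label{sec:cycle}

As in~\cite{AMR91,CCP}, we force vertices with many common neighbours to receive different colours, and count the cycles that can still be bicoloured. Our count extends the greedy argument used for $4$-cycles in~\cite[Section~6.2]{CCP}, which corresponds to the case $u=v$ of Claim~\ref{claim:links}. The new observation is that it also works between two different vertices, and then handles all lengths at once.

\begin{thm}\label{thm:cycle}
If $t\ge3$ and $d\ge t^2$, then $a(d,C_{2t})\le\lceil2d+9(td)^{2/3}\rceil$.
\end{thm}

\begin{proof}
Let $G$ be $C_{2t}$-free with maximum degree at most $d$, and put $s\coloneqq4(td)^{1/3}$, so that $s\ge4t$. A pair of distinct vertices is \emph{special} if they have more than $s$ common neighbours.

\begin{claim}\label{claim:special}
Every vertex $u$ lies in at most $4td/s$ special pairs.
\end{claim}

\begin{proof}[Proof of the Claim]
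Let $Y$ be the set of vertices that form a special pair with $u$. A path on $2t-1$ vertices of $N(u)\cup Y$ with both ends in $N(u)$ would form a $2t$-cycle with $u$. So Lemma~\ref{lem:embed} gives
\[
s|Y|\le e(N(u),Y)\le2t(d+|Y|)\le2td+s|Y|/2.\qedhere
\]
\end{proof}

Let $u,v$ be vertices, possibly equal. A \emph{$(u,v)$-link} is an ordered path $abc$ in $G-\{u,v\}$ such that $a\in N(u)$, $c\in N(v)$, and none of the pairs $\{u,b\}$, $\{a,c\}$, $\{b,v\}$ is special. It \emph{starts} at $a$ and \emph{ends} at $c$.

\begin{claim}\label{claim:links}
For all $u,v$, the number of $(u,v)$-links is at most $8tsd$.
\end{claim}

\begin{proof}[Proof of the Claim]
Given distinct vertices $a$ and $z$, at most $2s$ links start at $a$ and contain $z$. Indeed, the remaining vertex of such a link is a common neighbour of a non-special pair: of $\{z,v\}$ if $z$ is in the middle, and of $\{a,z\}$ if $z$ is the end. By symmetry, the same bound holds for links that end at a given vertex.

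Suppose that there are more than $8tsd$ links. Whenever some vertex starts between $1$ and $4ts$ of the remaining links, discard the links that start there, and do likewise for ends. This happens at most $|N(u)|+|N(v)|\le2d$ times, so some links survive. A vertex that starts a surviving link starts more than $4ts$ of them. By the previous paragraph, one of these avoids any prescribed set of at most $2t$ other vertices. The same is true for ends.

We can therefore follow surviving links alternately forwards and backwards, never revisiting a vertex. This yields a path
\[
x_0\,y_1\,x_1\,y_2\,x_2\cdots y_{t-1}\,x_{t-1}
\]
on $2t-1$ vertices in $G-\{u,v\}$, with $x_i\in N(u)$ for even $i$ and $x_i\in N(v)$ for odd $i$. If $u=v$ or $t$ is odd, then $u$ closes this path into a $2t$-cycle. Otherwise $u\ne v$ and $t\ge4$ is even. We then drop $y_2$ and obtain the $2t$-cycle
\[
u\,x_0\,y_1\,x_1\,v\,x_{t-1}\,y_{t-1}\cdots x_2\,u.
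\]
Both cases contradict the assumption on $G$.
\end{proof}

Let $\Gamma$ consist of the edges of $G$ and the special pairs. Let $\Pi$ consist of the even cycles along which no two vertices at distance two form a special pair. In a $\Gamma$-proper colouring, every bicoloured cycle belongs to $\Pi$. Hence a $\Gamma$-proper $\Pi$-acyclic colouring is acyclic.

A $2\ell$-cycle of $\Pi$ through $u$ can be described in two ways by a path of length $2\ell-4$ from $u$ to some vertex $v$, together with a $(u,v)$-link; here $v=u$ when $\ell=2$. By Claim~\ref{claim:links}, we have $\Delta_{2\ell}(\Pi)\le4ts\,d^{2\ell-3}$.

Put $m\coloneqq(td)^{2/3}$ and $\tau\coloneqq d+4m$. Then $tsd=4m^2$, and $\Delta(\Gamma)\le d+m$ by Claim~\ref{claim:special}. So Theorem~\ref{thm:main} applies with
\[
K\le(d+m)+\tau+4ts\sum_{j\ge1}\Bigl(\frac d\tau\Bigr)^{j}=2d+5m+\frac{4tsd}{4m}=2d+9m.\qedhere
\]
\end{proof}

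\section{Concluding remarks and open problems}\label{sec:conclusion}

\subsection{Scope of the extremal argument}
Dropping the induction loses no information. Applied to $G[U]$, with the same $K$ and $\tau$, the proof of Theorem~\ref{thm:main} shows that $U$ maximises $g(S)/\tau^{|S|}$ among its subsets. In particular $g(U)\ge\tau\,g(U\setminus\{v\})$ for all $v\in U$, which is the inequality that the earlier proofs establish by induction.

Moreover, the proof uses only one property of a bicoloured cycle through $v$: its colouring is determined by the colours of a fixed set $\{x,y\}$ that avoids $v$. Replacing $\{x,y\}$ by an arbitrary determining set gives the same proof for the general theorem of Wanless and Wood~\cite[Theorem~3]{WaWo22}.

\subsection{An open problem}
Question~1 of~\cite{CCP} asks how large $\chi_a$ can be on $t$-degenerate graphs of maximum degree $d$. By Section~\ref{sec:forests}, the answer is $\Theta(\sqrt d)$ for each fixed $t\ge2$. We have not determined the dependence on $t$.

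\begin{question}
When $d$ is large in terms of $t$, can the term $2t\sqrt d$ in Theorem~\ref{thm:degenerate} be lowered to $\cO(\sqrt{td})$?
\end{question}

\end{document}
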